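\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\Mb}{\overline M}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Rational curves on arbitrary rational surfaces]{Limits and enumeration of rational curves on arbitrary rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a smooth complex projective rational surface, and let $D$ be a divisor class with $r=-K_S\cdot D-1\ge1$. The irreducible rational curves in $|D|$, if there are any, form a family of dimension $r$. Its closure is the Severi variety $V(D)$, and its degree $N(D)$ counts the curves through $r$ general points. Caporaso and Harris \cite{CH} posed the problem of computing $N(D)$. Working on the Hirzebruch surfaces $\F_n$, they showed that it turns on a second question: which reducible curves are limits of irreducible rational curves?

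We treat both questions on every $S$. The surface may be a blow-up of any number of points, in any position, and $-K_S$ need not be effective. We show that there is an explicitly described finite configuration of rational curves on $S$ with two properties. A stable map is a limit of free rational curves exactly when it lifts to a logarithmic map relative to this configuration. And $N(D)$ is a logarithmic Gromov--Witten invariant of the configuration, with no correction terms.

Earlier answers use general position or positivity. For the plane and its blow-ups at general points, $N(D)$ is an ordinary Gromov--Witten invariant \cite{KM,GP}. Hirzebruch surfaces and some surfaces close to del Pezzo surfaces are treated in \cite{CH,AB,V,SS}, and toric surfaces in \cite{Mi,NS}. Limits are described by relative or logarithmic maps for projective space relative to a hyperplane \cite{Ga} and for toric pairs \cite{R}, and the logarithmic invariants of toric pairs are enumerative \cite{MaRu}. In these last cases the logarithmic tangent bundle is globally generated. On an arbitrary surface no such boundary is available, and the space of stable maps can have many components of excess dimension.

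\subsection{The general strategy: enlarging the boundary}

Take a curve $Z\subset S$, and blow up until its preimage is a simple normal crossing divisor $\Delta$ on a surface $Y$. A general member of $V(D)$ crosses $Z$ transversely, and we mark the crossings. The space of stable logarithmic maps to $(Y,\Delta)$ is a proper space containing these marked curves. Its image in the Kontsevich space of $S$ therefore contains all their limits. Usually it contains other maps as well, and we want to choose $Z$ so that it does not.

The first step is to locate the obstructions to smoothing a logarithmic map of genus zero. A component that maps into $\Delta$ causes none, however negative its image may be. A component outside $\Delta$ causes none if its logarithmic normal bundle has nonnegative degree. In each degree only finitely many rational curves fail this condition, so we add them to $Z$.

Doing so creates new curves that fail the condition, such as the bitangents of the curves just added. We add those too, and continue. There is no reason for the process to stop, but it does not need to. The image of a stable map of degree $d$ has at most $d$ components, so one of any $d+1$ rounds adds none of them. At that round every logarithmic lift of the map is unobstructed. A lift for a larger boundary induces a lift at every earlier round, and so the map is a limit.

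Smoothing trees of curves by logarithmic deformation theory is an established technique; we follow the pattern of Nishinou--Siebert \cite{NS} and Chen--Zhu \cite{CZ}. A stabilization under repeated blowing up also occurs in \cite{BNR}, where two virtual theories are compared and the complement of the boundary stays fixed. Here the complement shrinks, and the comparison is with the actual count.

\subsection{Two examples}

\subsubsection{Hirzebruch surfaces}
Let $E\subset\F_n$ be the negative section. The bundle $T_{\F_n}(-\log E)$ is globally generated, so the process stops at $Z=E$. Consider a stable map consisting of $E$ and other curves $X_1,\dots,X_k$, with $X_i$ attached to $E$ at a point of contact of order $m_i$. A logarithmic lift provides a rational section of $\OO_E(E)$ whose poles are the nodes, with orders $m_i$ (see \S\ref{setup}). The condition for being a limit is thus $\sum m_i\ge n$. The case of equality is the condition of \cite[Proposition 2.5]{CH}. On these surfaces we recover known results \cite{CH,V}.

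\subsubsection{A moving curve that changes the count}\label{example}
One might expect $N(D)$ to be affected only by rigid curves. The following example shows why further rounds are needed.

On $\F_4$ let $F$ be a fiber and $C=E+4F$. Let $S$ be the blow-up at ten points $q_1,\dots,q_{10}$ off $E$, with exceptional curves $E_i$, and let $D=2C-\sum E_i$. Then $r=1$. The variety $V(2C)$ has dimension $11$ and degree $406$ \cite[\S3.3]{CH}, so $N(D)=406$ when the points are general.

Now take a general curve $X\in|C+3F|$ meeting $E$ at a single point, and choose the ten points generally on $X$. Let $q_{11}$ be a general point of $\F_4$ and $F'$ the fiber through it. By \cite[\S3.3]{CH}, the curve $E+F'+X$ belongs to $V(2C)$. Intersect $V(2C)$ with the eleven hyperplanes given by the $q_i$. The refined B\'ezout theorem \cite[\S12.3]{Fu} allows at most $406$ irreducible components. The curves counted by $N(D)$ are isolated points of the intersection, and $E+F'+X$ lies on a further component. Hence
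$$N(D)\le405.$$

The pair $(S,E)$ has the same deformation type in both cases. The proper transform of $X$ is smooth of self-intersection $0$, and moves in a pencil. It is special only through its triple contact with $E$, so it is detected only after $E$ has been put in the boundary.

\subsection{Notation and terminology}\label{notation}

From now on $S$ is any smooth complex projective surface and $H$ is an ample divisor. The degree of a curve $X$ is $H\cdot X$. To allow tangency conditions, we also fix a simple normal crossing divisor $B=\sum B_i$ on $S$. For the problem above, $B$ is empty.

A \emph{model} $(Y,\Delta)$ consists of a reduced, possibly empty curve $Z\subset S$ containing $B$ and a birational morphism $\pi:Y\to S$ from a smooth projective surface. We require that $\pi$ be an isomorphism over $S\setminus Z$ and that $\Delta=\pi^{-1}(Z)_{\rm red}$ have simple normal crossings. A model $(Y',\Delta')$ \emph{dominates} $(Y,\Delta)$ if $\pi'$ factors through $\pi$ and $Z\subset Z'$. Any two models are dominated by a third.

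Let $g:\PP^1\to Y$ be nonconstant, with image not in $\Delta$, and put $P=g^{-1}(\Delta)_{\rm red}$. Define a line bundle
$$N_g=\operatorname{coker}\bigl(T_{\PP^1}(-P)\to g^*T_Y(-\log\Delta)\bigr)/\text{torsion}.$$
Then
\begin{equation}\label{degree}
\deg N_g\le-\deg g^*(K_Y+\Delta)+\#P-2.
\end{equation}
We call $g$ \emph{free} for $(Y,\Delta)$ if $\deg N_g\ge0$. If $g=\nu\circ c$, where $\nu$ normalizes the image, then $N_g=c^*N_\nu$. So freeness is a property of the image curve. When $\Delta$ is empty it is the usual notion.

A \emph{type} $\tau$ consists of a class $D$ of degree $d\ge1$, a number $n$ of markings, and contact orders $c_{ki}\ge0$ for $1\le k\le n$. We require $\sum_kc_{ki}=D\cdot B_i$, with at most one $c_{ki}$ nonzero for each $k$. Let
$$R_\tau\subset\Mb_{0,n}(S,D)$$
be the locally closed substack of maps $f:(\PP^1,x_1,\dots,x_n)\to S$ with image not in $B$ and $f^*B_i=\sum_kc_{ki}x_k$. Let $M_\tau^\circ\subset R_\tau$ be the locus of maps that are free for $(S,B)$, and let $M_\tau$ be its closure in $\Mb_{0,n}(S,D)$.

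For a model $(Y,\Delta)$, write $\E(Y,\Delta)$ for the set of rational curves in $S$ that have degree at most $d$, do not lie in $Z$, and are not free for $(Y,\Delta)$. This set is finite (Corollary \ref{finite}). A \emph{tower} is a sequence of models
$$(S,B)=(Y_0,\Delta_0),\ (Y_1,\Delta_1),\ \dots,\ (Y_d,\Delta_d),$$
each dominating the one before, such that for $j<d$ every curve of $\E_j:=\E(Y_j,\Delta_j)$ lies in $Z_{j+1}$. In the \emph{canonical tower} we add only these curves and take minimal resolutions. A model is \emph{deep} if it dominates the last term of some tower.

Finally, given a model, we call a component $A$ of $Z$ \emph{new} if it is not in $B$. Let $\Mb_\tau(Y,\Delta)$ be the stack of genus zero stable logarithmic maps to $(Y,\Delta)$ of class $\pi^*D$, with the following markings:
\begin{itemize}
\item the $n$ original markings, with contact orders $c_{ki}$ along the proper transforms of the $B_i$;
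\item for each new component $A$, a further $D\cdot A$ markings, with contact order $1$ along the proper transform of $A$.
\end{itemize}
All other contact orders are zero. Put $w=\prod_A(D\cdot A)!$. If some $D\cdot A$ is negative, the stack is empty by convention and $w=1$. Composing with $\pi$, forgetting the logarithmic structure and the further markings, and stabilizing gives a morphism
$$\rho:\Mb_\tau(Y,\Delta)\longrightarrow\Mb_{0,n}(S,D).$$

\subsection{Summary of results}

In these statements $(Y,\Delta)$ is any deep model.

\medskip
\noindent{\bf Limits} (Theorem \ref{limits}). {\it A stable map lies in $M_\tau$ if and only if it lies in the image of $\rho$.}

\medskip
\noindent{\bf The virtual class} (Theorem \ref{class}).
$$\rho_*[\Mb_\tau(Y,\Delta)]^{\vir}=w\,[M_\tau].$$

\noindent{\bf The degree of the Severi variety} (Theorem \ref{count}). {\it Let $S$ be rational, $B=\emptyset$ and $n=r\ge1$. Then}
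$$N(D)=\frac1w\int_{[\Mb_\tau(Y,\Delta)]^{\vir}}\ \prod_{k=1}^r\ev_k^*[\mathrm{pt}].$$

The same formula counts curves with prescribed tangencies to $B$ through two or more general points. Together with a reconstruction theorem of Maulik and Ranganathan \cite{MR}, it computes $N(D)$ from the divisor classes of the boundary curves in the canonical tower (Corollary \ref{algorithm}).

\section{Degenerations of rational curves}

\subsection{The basic set-up}\label{setup}

Logarithmic structures are fine and saturated, and $Y$ carries the one defined by $\Delta$. Unless we say otherwise, a logarithmic map has genus zero, is defined over a logarithmic point, and need not be stable. If $(Y',\Delta')$ dominates $(Y,\Delta)$, then $Y'\to Y$ is a logarithmic morphism, so logarithmic maps can be composed with it.

We use three facts from \cite{GS,AC}.

\begin{enumerate}
\item[(L1)] Stable logarithmic maps of class $\beta$, with $m$ markings of given contact orders, form a proper Deligne--Mumford stack. It has a virtual class of dimension $-(K_Y+\Delta)\cdot\beta+m-1$.

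\item[(L2)] Let $g:C\to Y$ be a logarithmic map, $C_v$ a component of $C$, and $\Delta_i$ a component of $\Delta$. Each marking or node on $C_v$ has an integer contact order along $\Delta_i$, and these add up to $\deg g^*\OO(\Delta_i)|_{C_v}$. The two branches of a node have opposite orders. If $g(C_v)\not\subset\Delta_i$, they are the usual orders of contact.

\item[(L3)] The maps with smooth domain and image not in $\Delta$ form an open substack, which is the ordinary space of maps with the given contacts. Its tangent and obstruction spaces at $g$ are $H^0(\N_g)$ and $H^1(\N_g)$, where
$$\N_g=\operatorname{coker}\Bigl(T_{\PP^1}\bigl(-\textstyle\sum x_k\bigr)\to g^*T_Y(-\log\Delta)\Bigr)$$
and the sum is over all markings. Where $H^1(\N_g)=0$, the stack is smooth and the virtual class is the fundamental class.
\end{enumerate}

Since $\N_g/\text{torsion}=N_g$, the map $g$ is free exactly when $H^1(\N_g(-1))=0$. So freeness is an open condition, and it implies that $\N_g$ is globally generated with $H^1(\N_g)=0$.

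We have $K_Y\cdot\pi^*D=K_S\cdot D$ and $\Delta\cdot\pi^*D=Z\cdot D$. Hence, for every model, the virtual dimension of $\Mb_\tau(Y,\Delta)$ is
$$e=-(K_S+B)\cdot D+n-1.$$

\medskip
\noindent\underline{Remark}. A logarithmic lift can be described in elementary terms (compare \cite{FT}); our proofs do not use this description. It records the leading terms that a smoothing would have. One gives a positive integer $\ell_q$ for each node, and integers $a_{v,i}\ge0$ that are positive exactly when $g(C_v)\subset\Delta_i$. One also gives nonzero rational sections $s_{v,i}$ of $g^*\OO(\Delta_i)|_{C_v}$, equal to the tautological section when $a_{v,i}=0$. Their zeros and poles lie at special points. The order at a marking is the prescribed one, and the order at a node $q$ joining $C_v$ to $C_{v'}$ is $(a_{v',i}-a_{v,i})/\ell_q$. For suitable coordinates on the two branches at $q$, the leading coefficients of $s_{v,i}$ and $s_{v',i}$ agree for all $i$.

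\subsection{The geometry of the free curves}

\begin{lm}\label{moving}
Let $(Y,\Delta)$ be a model, $T$ an irreducible variety, and $\PP^1\times T\to S$ a family of nonconstant maps with images not in $Z$. Suppose that the induced map $(\PP^1)^s\times T\to S^s$ is dominant, where $s\ge1$. Then for general $t\in T$ the lift $g_t:\PP^1\to Y$ satisfies $\deg N_{g_t}\ge s-1$.
\end{lm}

\begin{proof}
Shrink $T$ so that it is smooth. The rational lift $G$ of the family to $Y$ is defined outside codimension two. After shrinking again, $G$ is a morphism and $\mathcal P=G^{-1}(\Delta)_{\rm red}$ is finite and \'etale over $T$. The differential of $G$ maps $T_{\PP^1\times T}(-\log\mathcal P)$ to $G^*T_Y(-\log\Delta)$. Dividing by the vertical vector fields gives a linear map $T_tT\to H^0(N_{g_t})$.

By generic smoothness, $(\PP^1)^s\times T\to Y^s$ has surjective differential at a general point $(y_1,\dots,y_s,t)$. Therefore the composite
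$$T_tT\to H^0(N_{g_t})\to\bigoplus_{i=1}^s N_{g_t}|_{y_i}$$
is surjective, and $h^0(N_{g_t})\ge s$.
\end{proof}

\begin{cor}\label{finite}
The set $\E(Y,\Delta)$ is finite. In particular, towers exist.
\end{cor}

\begin{proof}
Suppose it is infinite, and choose one birational parametrization of each member. These are points of the scheme of maps $\PP^1\to S$ of degree at most $d$, which has finite type. Some irreducible component $T$ of their closure contains infinitely many of them, and they are dense in $T$. Their images are distinct, so $\PP^1\times T\to S$ is dominant. Lemma \ref{moving} with $s=1$ shows that a dense open subset of $T$ consists of free curves, a contradiction.
\end{proof}

Given a model, let $\Sigma\subset S$ be the finite set of points at which $Z$ is singular or over which $\pi$ is not an isomorphism. We call $f\in M^\circ_\tau$ \emph{transverse} if its image avoids $\Sigma$ and, for each new component $A$, the divisor $f^*A$ is defined, reduced and disjoint from the markings. The transverse maps form an open substack $W\subset M_\tau^\circ$.

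\begin{prop}\label{general}
The stack $M^\circ_\tau$ is empty or smooth of pure dimension $e$. For every model, $W$ is dense in $M^\circ_\tau$, and the image of $\rho$ contains $M_\tau$.
\end{prop}

\begin{proof}
The first assertion follows from (L3) applied to $(S,B)$, since $\chi(\N_f)=e$.

The fiber of $\N_f$ at an unmarked point $x$ is $T_{f(x)}S/\operatorname{im}df_x$. At a marking $x_k$ without contact it is $T_{f(x_k)}S$, and at a marking with contact along $B_i$ it is $T_{f(x_k)}B_i$. As $\N_f$ is globally generated, each evaluation map $\ev_k$ is smooth, as a map to $S$ or to $B_i$ respectively. For the same reason the evaluation map $\ev:\mathcal C^\circ\to S$ is smooth, where $\mathcal C^\circ$ is the universal curve with the markings removed.

It follows that for general $f$ the points $f(x_k)$ avoid $\Sigma$ and the new components. The locus $\ev^{-1}(\Sigma)$ has codimension two in $\mathcal C^\circ$, so it dominates no component of $M_\tau^\circ$. The locus $\ev^{-1}(A\setminus\Sigma)$ is smooth of dimension $e$, so it is \'etale over a dense open subset of $M_\tau^\circ$. Thus $W$ is dense.

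A transverse map lifts to $Y$ with class $\pi^*D$. Labelling the points of the divisors $f^*A$ makes it a point of $\Mb_\tau(Y,\Delta)$. So the image of $\rho$ contains $W$, and this image is closed by (L1).
\end{proof}

\subsection{Smoothing logarithmic maps}

Call a logarithmic map $g:C\to Y$ \emph{good} if each component of $C$ is contracted, or maps into $\Delta$, or is free for $(Y,\Delta)$. Write $\omega_C$ for the dualizing sheaf. The logarithmic cotangent bundle of $C$ over its base is $\Omega_C^{\log}=\omega_C(\sum x_k)$, and $T^{\log}_C$ is its dual.

\begin{lm}\label{vanishing}
If $g$ is good, then the map
$$dg:H^1(C,T_C^{\log})\to H^1(C,g^*T_Y(-\log\Delta))$$
is surjective.
\end{lm}

\begin{proof}
For each component $C_v\cong\PP^1$, put
$$K_v=\ker\bigl(g^*\Omega_Y(\log\Delta)|_{C_v}\to\Omega_C^{\log}|_{C_v}\bigr).$$
This is a subbundle. We claim that
\begin{equation}\label{claim}
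H^0(C_v,K_v(-1))=0.
\end{equation}

If $C_v$ is contracted, then $K_v$ lies in a trivial bundle, and \eqref{claim} follows. If $C_v$ is free, then $K_v=N_{g|C_v}^\vee$ is a line bundle of degree at most zero, and again \eqref{claim} follows.

In the remaining case $C_v$ maps onto a component $\Delta_i$ of $\Delta$. Let $Q$ be the divisor cut on $\Delta_i$ by the other components, and consider the residue sequence
$$0\to\Omega_{\Delta_i}(Q)\to\Omega_Y(\log\Delta)|_{\Delta_i}\to\OO_{\Delta_i}\to0.$$
At the generic point of $C_v$, the restriction of the logarithmic differential to the first term is the ordinary differential of $C_v\to\Delta_i$. This is nonzero in characteristic zero. Hence $K_v$ meets the pullback of the first term trivially, and so injects into $\OO_{C_v}$. This proves \eqref{claim}.

By Serre duality, the lemma says that
$$H^0\bigl(C,g^*\Omega_Y(\log\Delta)\otimes\omega_C\bigr)\to H^0\bigl(C,\Omega_C^{\log}\otimes\omega_C\bigr)$$
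is injective. Suppose $\xi\ne0$ is in the kernel. The components on which $\xi$ is not identically zero span a nonempty forest in the dual graph. Choose a vertex $v$ of this forest with at most one neighbor in it. Then $\xi$ vanishes at all but at most one of the nodes on $C_v$. Since $\omega_C|_{C_v}$ is $\OO(-2)$ twisted by those nodes, $\xi$ gives a nonzero section of $K_v(-1)$ or $K_v(-2)$. This contradicts \eqref{claim}.
\end{proof}

\begin{prop}\label{smoothing}
Let $g:C\to Y$ be good.
\begin{enumerate}
\item If $g$ is stable, the stack of stable logarithmic maps is logarithmically smooth at $g$.
\item The marked map underlying $g$ is the special fiber of a family of prestable marked maps over $\Spec\C[[t]]$. The generic fiber is smooth, does not map into $\Delta$, and meets $\Delta$ only at the markings, with the contact orders of $g$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $O\subset O'$ be a strict closed immersion of Artin local logarithmic schemes, with ideal of length one. Let $g_O:C_O\to Y$ be a deformation of $g$ over $O$. We show that it extends to $O'$, using \cite[Propositions 3.9 and 3.14]{KK}.

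Since $H^2(C,T_C^{\log})=0$, the logarithmic curve $C_O$ extends to $O'$. Its extensions form a torsor under $H^1(C,T^{\log}_C)$. Fix one. As $Y$ is logarithmically smooth, $g_O$ extends locally, and the differences of the local extensions define an obstruction in $H^1(C,g^*T_Y(-\log\Delta))$. Changing the gluing of the curve by a class $\theta$ changes this obstruction by $dg(\theta)$, up to sign. By Lemma \ref{vanishing} we can make it zero. This proves the infinitesimal criterion for (1).

For (2), first pull $g$ back to the standard logarithmic point, by means of a local homomorphism from the monoid of its base to $\mathbb N$. Extend it successively over the schemes $\Spec\C[t]/(t^{m+1})$, with logarithmic structure $1\mapsto t$. By Grothendieck's existence theorem, the underlying marked curves and maps come from a family $G:\mathcal C\to Y$ over $\C[[t]]$.

We now use the local structure of logarithmic curves \cite{KF}. The characteristic monoids are independent of $m$, so their generators can be lifted compatibly. In the resulting formal coordinates, $\mathcal C$ has equation $uv=t^\ell$ at each node, with $\ell\ge1$. Up to a unit, the pullback of a local equation of $\Delta_i$ is
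\begin{itemize}
\item $t^a$ at an unmarked smooth point;
\item $t^ax^c$ at a marking $\{x=0\}$ of contact order $c$;
\item a monomial in $t,u,v$ at a node.
\end{itemize}
Inverting $t$ gives the assertions about the generic fiber.
\end{proof}

\subsection{The limits of free curves}

Fix a tower, and write $\rho_j$ for the morphism $\rho$ of the model $(Y_j,\Delta_j)$. Let
$$U_j\subset\Mb_{0,n}(S,D)$$
be the open substack of maps whose image contains no curve of the finite set $\E_j$.

\begin{thm}\label{limits}
\leavevmode
\begin{enumerate}
\item The open sets $U_0,\dots,U_d$ cover $\Mb_{0,n}(S,D)$.
\item The stack $\rho_j^{-1}(U_j)$ is logarithmically smooth, and its image is $M_\tau\cap U_j$.
\item For every model $(Y,\Delta)$ dominating $(Y_d,\Delta_d)$, the image of $\rho$ is $M_\tau$.
\end{enumerate}
\end{thm}

\begin{proof}
If $i<j$, the curves of $\E_i$ lie in $Z_j$ and those of $\E_j$ do not. So the $d+1$ sets $\E_0,\dots,\E_d$ are disjoint. The image of a stable map of class $D$ has at most $d$ irreducible components, and hence has none in one of these sets. This proves (1).

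\medskip
\noindent{\bf Claim.} {\it Let $(Y,\Delta)$ dominate $(Y_j,\Delta_j)$, and let $g\in\Mb_\tau(Y,\Delta)$. If $f=\rho(g)$ lies in $U_j$, then the composite $g_j:C\to Y_j$ is good and $f\in M_\tau$.}

\medskip
Consider a component of $C$ that $g_j$ neither contracts nor maps into $\Delta_j$. Its image in $S$ is a rational curve of degree at most $d$, not contained in $Z_j$. This curve is a component of the image of $f$, so it is not in $\E_j$. It is therefore free for $(Y_j,\Delta_j)$, and $g_j$ is good.

Smooth $g_j$ by Proposition \ref{smoothing}(2). Project the family to $S$, forget the further markings, and stabilize. We obtain a morphism $\Spec\C[[t]]\to\Mb_{0,n}(S,D)$ taking the closed point to $f$. Let $f_\eta$ be its generic point. The image of $f_\eta$ does not lie in $Z_j$. Its contact orders along $B_i$ are those of the composite logarithmic map $C\to S$, namely $c_{ki}$ at the original markings and zero elsewhere. Thus $f_\eta\in R_\tau$.

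It remains to see that $f_\eta$ is free. The locus $R_\tau\setminus M^\circ_\tau$ lies in the closed locus of maps whose image is contained in the union of the curves of $\E_0$. If $f_\eta$ were in this closed locus, so would be $f$. Since $f$ is nonconstant, we would have $f\notin U_0$, and hence $j\ge1$. But then the curves of $\E_0$ lie in $Z_j$, while the image of $f_\eta$ does not. This contradiction proves the Claim.

Part (2) follows from the Claim with $(Y,\Delta)=(Y_j,\Delta_j)$, together with Propositions \ref{general} and \ref{smoothing}(1). In part (3), the model dominates every term of the tower. By (1) and the Claim, the image of $\rho$ lies in $M_\tau$. Proposition \ref{general} gives the other inclusion.
\end{proof}

\noindent\underline{Remark}. Free maps are allowed to be multiple covers. Suppose that $B=\emptyset$ and $n=0$, so that $e=r$. The $k$-fold covers of free curves of class $D'$ depend on $(-K_S\cdot D'-1)+(2k-2)$ parameters. If $D=kD'$ with $k\ge2$, this equals $r$ only when $-K_S\cdot D'=2$. Outside that case, for $r\ge1$, the stack $M_\tau$ is exactly the closure of the normalizations of the irreducible rational curves of class $D$. In that case it can also have components consisting of covers.

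\section{Formulas}

\subsection{The virtual class}

Chow groups have rational coefficients.

\begin{lm}\label{fiber}
For any model, $\rho^{-1}(W)$ is smooth and unobstructed, and it is finite and \'etale of degree $w$ over $W$.
\end{lm}

Here $\rho^{-1}(W)$ denotes the locus of logarithmic maps lying over points of $W$. The proof shows that it is open.

\begin{proof}
Let $g:C\to Y$ lie over $f\in W$. One component $C_0$ of $C$ is the domain of $f$, and $g|_{C_0}$ is the lift of $f$. Since $f$ avoids $\Sigma$, this lift already has class $\pi^*D$. So $g$ contracts all other components.

Suppose a contracted tree $T$ is attached at $p\in C_0$. Add the relations (L2) over the components of $T$. For each component of $\Delta$, we find that the contact orders of the markings on $T$ add up to the contact order of $g|_{C_0}$ at $p$. Hence $T$ carries exactly $\sum_A\operatorname{ord}_pf^*A$ of the further markings. By transversality this number is at most one, and it is zero if $p$ is a marking of $f$.

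On the other hand, $T$ carries at most one original marking, and it carries one only if $p$ is that marking of $f$. So $T$ has at most one marking in all, which contradicts stability. Thus $C=C_0$.

It follows that $\rho^{-1}(W)$ is open in the substack of (L3). There it parametrizes a transverse map together with a labelling of the reduced divisors $f^*A$. This is a finite \'etale cover of $W$ of degree $w$. It is smooth of dimension $e=\chi(\N_g)$, so $H^1(\N_g)=0$.
\end{proof}

\begin{thm}\label{class}
For every deep model,
$$\rho_*[\Mb_\tau(Y,\Delta)]^{\vir}=w\,[M_\tau].$$
\end{thm}

\begin{proof}
By Theorem \ref{limits}, the left side is a class of dimension $e$ supported on $M_\tau$. If $M_\tau$ is empty there is nothing more to prove. Otherwise $M_\tau$ has pure dimension $e$, so the class is a linear combination of its components. The coefficients can be computed on the dense open substack $W$. By Lemma \ref{fiber} and (L3), they all equal $w$.
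\end{proof}

Thus every class pulled back from $\Mb_{0,n}(S,D)$ has the same integral over $[M_\tau]$ as over $\frac1w[\Mb_\tau(Y,\Delta)]^{\vir}$. This applies to incidence conditions, to cotangent line classes, and to the cross-ratio conditions used in \cite{KM,CH}.

\subsection{The number of rational curves}

Let $\tau$ have $m$ markings with nonzero contact order and $r$ markings without, where
$$r=-(K_S+B)\cdot D+m-1.$$
Number the latter $1,\dots,r$. Then $e=2r$. Let $N_\tau$ be the number of rational curves of class $D$ through $r$ general points whose normalizations have the prescribed contacts with $B$, the contact points being labelled. If $S$ is rational and $B=\emptyset$, then $N_\tau=N(D)$.

\begin{thm}\label{count}
Suppose that $r\ge2$, or that $r=1$ and $B=\emptyset$. Then for every deep model
$$N_\tau=\frac1w\int_{[\Mb_\tau(Y,\Delta)]^{\vir}}\ \prod_{k=1}^r\ev_k^*[\mathrm{pt}].$$
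\end{thm}

\begin{proof}
By Theorem \ref{class}, the right side is the degree of the evaluation map $M_\tau\to S^r$. The source and target have the same dimension. A general fiber is therefore finite and reduced, and it avoids any given nowhere dense closed subset. In particular it lies in $M^\circ_\tau$.

We show that it contains no multiple covers. Otherwise, for some $k\ge2$, the images of the $k$-fold covers in $M_\tau^\circ$ pass through $r$ general points. The birational parametrizations of these images form a constructible set, so we can apply Lemma \ref{moving} with $s=r$ to an irreducible family of them. We obtain a cover $f=\nu\circ c$ in $M^\circ_\tau$ with $\deg N_\nu\ge r-1$. By \eqref{degree},
$$k(r-1)\le k\deg N_\nu=\deg N_f\le r-1.$$
So $r=1$, and hence $B=\emptyset$ and $-K_S\cdot D=2$. But a free curve has anticanonical degree at least $2$, again by \eqref{degree}. This gives $2\ge2k$, a contradiction.

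The general fiber thus consists of birational maps, which have no automorphisms. Conversely, a rational curve of class $D$ through general points is not in the finite set $\E(S,B)$, so it is free. The birational maps that send one of $x_1,\dots,x_r$ to a singular point of the image form a locus of dimension less than $2r$. So each curve counted by $N_\tau$ is smooth at the $r$ points, and it gives exactly one point of the fiber.
\end{proof}

\subsection{Computing the degree}

The right side of Theorem \ref{count} is invariant in smooth families of normal crossing pairs \cite[Appendix A]{MaRu}. It can also be evaluated. Maulik and Ranganathan \cite{MR} prove that the logarithmic Gromov--Witten cycles of a projective simple normal crossing pair can be effectively reconstructed from the ordinary Gromov--Witten cycles of its strata. The restriction maps and normal bundles of the strata are understood to be given. We use this theorem only in the next statement.

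\begin{cor}\label{algorithm}
Let $S$ be a smooth projective rational surface, and let $D$ be an effective class with $-K_S\cdot D\ge2$. Let $(Y,\Delta)$ be the last term of the canonical tower with $B=\emptyset$. Write $\pi^*D$ and the components of $\Delta$ in the basis of $\operatorname{Pic}Y$ given by a blow-down to $\PP^2$ or to a Hirzebruch surface. Then $N(D)$ is effectively computable from these finitely many integer vectors.
\end{cor}

\begin{proof}
Each component of $\Delta$ is an exceptional curve or the normalization of a rational curve. So the strata of $(Y,\Delta)$ are $Y$, copies of $\PP^1$, and points. Their incidences, restriction maps and normal bundles are given by intersection numbers on $Y$. The ordinary Gromov--Witten theories of points and of $\PP^1$ are known. So is that of $Y$, which deforms, compatibly with its blow-down, to $\PP^1\times\PP^1$ or to a general blow-up of the plane \cite{KM,GP}. Now apply \cite{MR} and Theorem \ref{count}.
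\end{proof}

This is an algorithm, and we do not have a closed recursion. Its input is the list of curves in the tower, which depends on the position of the points blown up. The example of \S\ref{example} shows that some such input is unavoidable.

The argument is specific to genus zero and dimension two. The proof of Lemma \ref{vanishing} uses that the domain is a tree of rational curves and that the boundary components are curves. We do not know whether Theorems \ref{limits}(3) and \ref{class} hold for sufficiently large boundaries in higher dimension.

\end{document}
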